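\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{center}
{\LARGE\bf All Explicit Kink Solutions in Polynomial Higher Order Field Theory Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2in}

\noindent{\bf Abstract:}
We characterize all real polynomial potentials whose kinks can be written by means of radicals, exponentials, logarithms and quadratures. Every such model arises from a seed potential of degree at most eight through a change of field composed of powers, Chebyshev polynomials and polynomials of degree at most four, and we list the seeds. The non-negative potentials with only real zeros and with explicit kinks form exactly five one-parameter families. This gives the complete set of solvable parameter values for the exponential-tail families of Khare, Duzgun and Saxena and for the $\phi^8$ model with four vacua. We also settle the asymmetric $\phi^6$ model. Further, we prove that a polynomial potential which is bounded below never has an explicit kink with a power-law tail.

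\section{Introduction}

Polynomial potentials of high degree describe sequences of phase transitions, and their kinks model the domain walls between the phases \cite{KCS}. They also provide the simplest kinks with a power-law tail and hence with long-range forces \cite{review}. A kink profile is always given implicitly by an integral $x(\phi)$. For work on stability and scattering one would like to have $\phi(x)$ itself, and this inversion has been achieved only in special models.

Apart from the standard $\phi^4$ and $\phi^6$ kinks, the known cases include the Christ--Lee model \cite{CL} and the Chebyshev families \cite{B06,B11} obtained by the deformation method \cite{BLM}. Gani, Moradi Marjaneh and Blinov \cite{Gani} solved the model $(\phi^2-a^2)^2(\phi^2-b^2)^2$ for $b/a=2,3$ and left open whether larger ratios can be solved (see also \cite{Feng}). Khare, Duzgun and Saxena \cite{KDS}, extending \cite{KS19}, found explicit kinks with an exponential tail at seven parameter values in three one-parameter families. They also found explicit kinks with a power-law tail for potentials containing an absolute value, and asked whether that feature can be avoided. In non-negative polynomial models such kinks have been obtained only implicitly \cite{review,Blinov}.

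The relevant tools come from Galois theory. Srinivasan \cite{Sri}, generalizing results of Rosenlicht and Singer, gave a criterion for an autonomous first order equation to have a Liouvillian solution (see also \cite{NPT}). Ritt \cite{Ritt,BK} found all polynomials that can be inverted by radicals, and we follow his strategy of reducing to primitive solvable groups. The rational functions that arise when the potential is a perfect square belong to the weighted trees of \cite{PZ}, whose groups are constrained by \cite{Jones}. Closest in spirit is the recent work of Pillai \cite{Pillai}. It uses branch data and group theory to decide solvability by radicals in a family of nonlinear springs, and relates the non-square members to a torsion condition on a hyperelliptic curve. We have not compared its examples with ours one by one, and claim no priority for individual models that occur there.

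Our purpose is to decide the question for every real polynomial potential, with no assumption on its degree, its symmetry or the multiplicities of its zeros. The main new ingredient is that the reality of the kink removes all exceptional solvable groups. Reality also rules out power-law tails when the potential is bounded below.

The paper is arranged as follows. In Sec.~2 we find the form of the implicit solution behind any explicit kink. In Sec.~3 we obtain the classification and list the seed potentials. Section~4 gives the five families with only real zeros and applies them to the models of \cite{KDS,Gani}. In Sec.~5 we treat the asymmetric $\phi^6$ model, and in Sec.~6 kinks with a power-law tail. Section~7 contains a summary and some open problems. The group-theoretic step is proved in Appendix~A, and further closed forms are collected in Appendix~B.

\section{Implicit Kink Solutions for an Arbitrary Polynomial Potential}

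Let $V$ be a real polynomial with zeros $\phi_-<\phi_+$, each of order at least two, and with $V>0$ between them. The kink $\phi_K(x)$ is the solution of the self-dual equation
\be\label{sd}
\frac{d\phi}{dx}=\sqrt{2V(\phi)}
\ee
that goes from $\phi_-$ to $\phi_+$. It is real analytic. Its tail is exponential at a double zero and a power law at a zero of higher order.

We call a function {\it explicit} if, near some point, it lies in a field obtained from $\C(x)$ in finitely many steps, each adjoining an integral or the exponential of a function already present. This covers every finite formula built from radicals, exponentials, logarithms, trigonometric functions and their inverses. We call a function {\it Liouvillian} if roots of arbitrary polynomial equations may be adjoined as well. Throughout this section $\phi_K$ is assumed to be Liouvillian.

\subsection{The Four Possible Forms}

We now show that, after a translation of $x$, there is a real rational function $f$ such that
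\be\label{imp}
f(\phi_K(x))=E(x)\,,\qquad 2V(\phi)=\frac{\Delta(f(\phi))}{f'(\phi)^2}\,,
\ee
where $E$ and $\Delta$ form one of the four pairs
\be\label{four}
\begin{array}{c|cccc}
E(x) & e^{\mu x} & \cosh\mu x & \sinh\mu x & x^2\\ \hline
\Delta(w) & \mu^2w^2 & \mu^2(w^2-1) & \mu^2(w^2+1) & 4w
\end{array}
\ee
and $\mu>0$. Since $E'^2=\Delta(E)$, the second relation in Eq.~(\ref{imp}) follows from the first.

We use Theorem 2.2(IV) of \cite{Sri}: {\it a differential field which properly contains $\C$ and lies in a Liouvillian extension of $\C$ contains an element $z\notin\C$ with $z'=1$ or with $z'=\mu z$, $\mu\in\C$.} The field $\F=\C(\phi_K,\phi_K')$ is closed under differentiation because $\phi_K''=V'(\phi_K)$. Hence it contains $x$ or some $e^{\mu x}$ with $\mu\ne0$.

Every element of $\F$ has the form $A(\phi_K)+B(\phi_K)\phi_K'$ with $A,B$ rational. If the element is real valued, $A$ and $B$ can be chosen real. If $V$ is the square of a polynomial we take $B=0$. Otherwise $\F$ has an automorphism $\iota$ which fixes $\phi_K$ and reverses the sign of $\phi_K'$. It anticommutes with $d/dx$, as one checks on the two generators.

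\subsubsection{Case I: $\F$ contains an exponential}

Expand $e^{\mu x}=A+B\sqrt{2V}$ in powers of $(\phi-\phi_-)^{1/2}$, and let the leading term be a multiple of $(\phi-\phi_-)^s$, with $2s$ an integer. The logarithmic derivative with respect to $\phi$ gives
\be
\frac{\mu}{\sqrt{2V}}=\frac{s}{\phi-\phi_-}+O\big((\phi-\phi_-)^{-1/2}\big)\,.
\ee
Thus $\phi_-$ is exactly a double zero and $\mu=s\sqrt{V''(\phi_-)}$. There is therefore a {\it smallest} $\mu>0$ with $u=e^{\mu x}\in\F$, and we always use this one.

If $V$ is a square, then $u=A(\phi_K)$ and we take $f=A$, $E=e^{\mu x}$. If not, $\kappa=u\,\iota(u)=A^2-2VB^2$ has zero derivative, so it is a nonzero real constant. A translation of $x$ makes $\kappa=\pm1$. Then $A(\phi_K)=(u+\kappa/u)/2$ is $\cosh\mu x$ or $\sinh\mu x$, and again we take $f=A$.

\subsubsection{Case II: $\F$ contains $x$}

Write $x=A+B\phi_K'$. If $V$ is not a square, $2A=x+\iota(x)$ has zero derivative. A translation makes $A=0$, so that $\iota(x)=-x$, and we take $f=2VB^2$. If $V$ is a square we take $f=A^2$; this possibility is excluded in Sec.~2.3. In both cases $E=x^2$.

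\subsection{Local Properties of $f$}

Let a nonconstant rational function $R$ take the value $w$ with multiplicity $j$ at a point of the Riemann sphere. We call the point {\it admissible} for $R$ if one of the following holds:
\begin{itemize}
\item $j=1$;
\item $j=2$ and $w$ is a simple root of $\Delta$;
\item $w$ is a double root of $\Delta$, or $w=\infty$.
\end{itemize}
Multiplicities multiply under composition. So if a point $p$ is admissible for $R\circ R_1$, then $R_1(p)$ is admissible for $R$. We need three further facts.

(i) {\it All finite points are admissible for $f$.} If $w$ is finite and is a root of $\Delta$ of order $m\in\{0,1,2\}$, Eq.~(\ref{imp}) shows that $V$ has order $2-(2-m)j$ at the point, and this must be non-negative. At a pole of $f$ of order $j$, the same equation shows that $V$ has a zero of order $j+2$ if $E=x^2$, and otherwise a double zero with
\be\label{mass}
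V''=\mu^2/j^2\,.
\ee
In particular, $V$ has no double zero if $E=x^2$, and no zero of order above two in the other three cases.

(ii) {\it The value $w_\infty=f(\infty)$ is finite and real.} A pole at infinity would give $\deg V\le2$, whereas $\deg V\ge4$. Let $\ell$ be the multiplicity of $f$ at infinity and $\nu$ the order of $w_\infty$ as a root of $\Delta$. Then
\be\label{deg}
\deg V=2+(2-\nu)\ell\,,
\ee
so that $\nu$ is $0$ or $1$.

(iii) {\it A branch of the function $\psi(x)$ defined by $R(\psi)=E(x)$ is single valued and meromorphic near any $x_0\in\C$ at which its value is admissible for $R$.} Indeed, $E$ is never infinite and never equals a double root of $\Delta$. The case $j=1$ is the inverse function theorem. If $j=2$, the equation reads $\xi(\psi)^2=E(x)-w$ in a local coordinate $\xi$, and the right side has a double zero at $x_0$.

\subsection{The Sign of $w_\infty$ for $E=x^2$}

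We now show that
\be\label{neg}
E=x^2\quad\Longrightarrow\quad w_\infty<0\,.
\ee
Suppose that $w_\infty\ge0$. The kink is a branch of the algebraic function defined by $f(\phi)=x^2$. Any branch can become infinite only at the real points $x=\pm\sqrt{w_\infty}$. By (i) and (iii), all branches are therefore holomorphic at every non-real $x$.

The kink itself is holomorphic near the whole real axis. By the monodromy theorem it extends to the upper and lower half planes, so it is entire. An entire algebraic function is a polynomial, which is impossible because the kink is bounded and nonconstant on the real axis. This proves Eq.~(\ref{neg}).

It follows that $f=A^2$ cannot occur in Case II. Thus $V$ is a square exactly when $E=e^{\mu x}$. It also follows that $\nu=1$ is possible only for $E=\cosh\mu x$ and $w_\infty=\pm1$.

\section{Explicit Kink Solutions for an Arbitrary Polynomial Potential}

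By a {\it Ritt polynomial} we mean a composition of complex polynomials, each of which is a power, a Chebyshev polynomial $T_m$, or of degree at most four. Ritt's theorem \cite{Ritt,BK} states that these are exactly the polynomials with solvable monodromy group, i.e. those invertible by radicals.

\medskip
\noindent{\bf Result 1.} {\it A kink of a real polynomial potential $V$ is explicit if and only if
\be\label{main}
V(\phi)=\frac{U(h(\phi))}{h'(\phi)^2}\,,\qquad 2U(y)=\frac{\Delta(g(y))}{g'(y)^2}\,,
\ee
where $h$ is a real Ritt polynomial, $g$ is a real rational function of degree at most four, and $\Delta$ is a real polynomial of degree at most two. In that case all kinks of $V$ are explicit. Moreover, $g$ can be taken from the twelve types in Eqs.~(\ref{table}), (\ref{two}) and (\ref{three}), with the seed $U$ a polynomial of degree at most eight.}
\medskip

The first relation in Eq.~(\ref{main}) is the deformation of \cite{BLM}. For polynomial $U$, counting orders shows that it gives a polynomial exactly when every critical value of $h$ is a zero of $U$, with $h''\ne0$ at the critical points lying over simple zeros.

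To prove sufficiency, put $w=g(h(\phi_K))$. Then $w'^2=\Delta(w)$ and hence $w''=\Delta'(w)/2$. This equation is linear with constant coefficients, so $w$ is explicit, and $\phi_K$ follows from $w$ by radicals. In the rest of the section we assume that $\phi_K$ is explicit and take $f,E,\Delta$ from Sec.~2.

\subsection{The Monodromy Group of $f$}

The monodromy group $G_f$ is the Galois group of the equation $f(Y)=E$ over $\C(E)$, and it is transitive on the roots. We recall the classical argument that it is solvable.

Enlarge $\C(E)$ first by $E'=\sqrt{\Delta(E)}$, then by $x$, and then by the integrals and exponentials that define $\phi_K$. Each step $L\subset L(t)$ is trivial, purely transcendental or radical. For if $t$ is algebraic of degree $m$ over the differential field $L$, then $t'\in L$ implies that $mt-{\rm Tr}\,t$ is constant, and $t'/t\in L$ implies that $t^m/{\rm Norm}\,t$ is constant.

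Each step therefore replaces the Galois group by a normal subgroup with cyclic quotient. The last group fixes the root $\phi_K$ and contains a term of the derived series of $G_f$. That term is normal in a transitive group and has a fixed point, so it is trivial. Hence $G_f$ is solvable.

\subsection{Factorization of $f$}

We first show that {\it if $f=R\circ R_1$ with $R,R_1$ rational, and every point of the sphere is admissible for $R$, then $\deg R=1$.} By (iii), $\psi=R_1(\phi_K)$ extends to a meromorphic function on $\C$. It suffices to show that $\psi$ is a rational function of $E=R(\psi)$.

If $E=x^2$, then $\psi$ is algebraic and single valued, hence rational in $x$. It is fixed by $\iota$, so it is rational in $x^2$.

In the other cases all translates of $\psi$ by multiples of $2\pi i/\mu$ solve $R(\psi)=E$, so $\psi$ has a period $2\pi im/\mu$. It is then a single valued algebraic function of $e^{\mu x/m}$, hence a rational one. The extension $\C(e^{\mu x/m})/\C(u)$ is cyclic, so $\C(u,\psi)=\C(e^{\mu x/j})$ for some divisor $j$ of $m$. This field lies in $\F$, and the minimality of $\mu$ gives $j=1$. Thus $\psi$ is rational in $u$, which settles the case $E=u$. For the two remaining forms, $\psi$ is also fixed by $\iota:u\mapsto\kappa/u$, so it is rational in $u+\kappa/u=2E$. This proves the claim.

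Now write
\be
f=g\circ h\,,
\ee
where $g$ is rational and $h$ is a monic complex polynomial with $h(0)=0$ whose degree $n$ is as large as possible. Let $d=\deg g$, and let $k$ be the multiplicity of $g$ at infinity, so that $\ell=kn$.

At infinity $f-w_\infty=Ch^{-k}[1+O(1/h)]$ with $C$ real. Hence $[(f-w_\infty)/C]^{-1/k}=h+O(1)$. The left side is a real Laurent series, so $h$ is real, and therefore so is $g$. The monodromy groups of $g$ and $h$ are quotients of subgroups of $G_f$ and are thus solvable. In particular $h$ is a Ritt polynomial. All finite points are admissible for $g$, so $U$ in Eq.~(\ref{main}) is a polynomial, of degree $2+(2-\nu)k$.

If $d>1$, then $g$ has three more properties.

(a) {\it The point $\infty$ is not admissible for $g$, so that $k>1+\nu$.} This is the claim above with $R=g$.

(b) {\it $k<d$.} Otherwise $1/(g-w_\infty)$ would be a polynomial of degree $d$, contrary to the maximality of $n$.

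(c) {\it $g$ is indecomposable.} Suppose that $g=R\circ R_2$ with both degrees above one. We may assume $R_2(\infty)=\infty$. By the maximality of $n$, $R_2$ is not a polynomial, so $R_2\circ h$ maps $\C$ onto the whole sphere. By (i) every point is then admissible for $R$, which contradicts the claim.

In Appendix~A we show that these properties, together with solvability and reality, force $d\le4$. Therefore
\be\label{dk}
(d,k)=(1,1),\ (3,2),\ (4,2)\ \mbox{or}\ (4,3)\,,
\ee
and $\deg U\le8$. It remains to list the functions $g$.

\subsection{The Seed Potentials}

Real affine changes of $y$ and of $g$ can be absorbed in $h$ and $\Delta$, and we use them freely. For $d=1$ we may take $g=g_1$ in Eq.~(\ref{table}) below. Then $U$ is $(y+1)^2$ times a polynomial of degree at most two.

Let $d\ge3$. In this subsection a critical point means a finite zero of $g'$. If $g$ has $m$ distinct poles, the Riemann--Hurwitz formula shows that there are
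\be\label{RH}
(2d-2)-(k-1)-(d-m)=d-k-1+m\ge1
\ee
critical points, counted with multiplicity. The critical values are roots of $\Delta$, so there are one or two of them. Neither equals $w_\infty$, since otherwise $\nu=1$, $k\ge3$ and $d\ge k+2\ge5$.

\subsubsection{Case I: One critical value}

The critical value is real. We move it to $0$ and normalize $g(\infty)=1$. Then $g'/g$ has no finite zero, so $g'/g=\mu_j/Q_j$ with $\mu_j$ a constant and $Q_j$ a polynomial of degree $k+1$. The roots of $Q_j$ are simple and are the zeros and poles of $g$.

The orders of the zeros and of the poles are thus two partitions of $d$ with $k+1$ parts in all. They are not all even, by (c). Up to $g\to1/g$, Eq.~(\ref{dk}) leaves the five patterns in rows 2 to 6 of the list
\be\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|c}
j & g_j(y) & Q_j(y) & \mu_j\\ \hline
1 & (y-1)/(y+1) & y^2-1 & 2\\
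2 & (y-1)^2(y+2)/y^3 & y(y-1)(y+2) & 6\\
3 & (y-1)^3(y+3)/y^4 & y(y-1)(y+3) & 12\\
4 & (y-1)^3(y+3)/[(y+1)^3(y-3)] & (y^2-1)(9-y^2) & 48\\
5 & (y^2-3)^2/[(y+1)^3(y-3)] & (y^2-3)(y+1)(3-y) & 24\\
6 & (y-1)^2(y^2+2y+3)/y^4 & y(y-1)(y^2+2y+3) & 12
\end{array}
\ee
Each pattern determines $g$. A zero or pole that is singled out by its order is real, so two of them can be moved to the positions shown. The rest are fixed by $\ln g=O(y^{-k})$, which says that the zeros and the poles have the same first $k-1$ power sums. For the remaining points $z$, $z'$ these conditions read
\begin{itemize}
\item row 2: $2+z=0$;
\item row 3: $3+z=0$;
\item row 4: $3+z=-3+z'$ and $z^2=z'^2$;
\item row 5: $z+z'=0$ and $z^2+z'^2=6$;
\item row 6: $z+z'=-2$ and $z^2+z'^2=-2$.
\end{itemize}
Their solutions are the ones listed.

If $0$ is a double root of $\Delta$, then $g_j$ and $1/g_j$ give the same seed, $U\propto Q_j^2$. If it is a simple root, the zeros of $g$ have order at most two. This leaves
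\be\label{pencil}
U=Q_j^2\left(A+\frac{B}{g_j}\right),\qquad j=2,5,6\,,
\ee
with real constants $A$ and $B\neq0$.

\subsubsection{Case II: Two critical values}

Now $\Delta$ is, up to a factor, the quadratic that vanishes at the two critical values. All critical points are simple, and each value has at most $d/2$ of them. Four critical points would make $\Delta(g)$, and hence $V$, a square, which happens only when $\Delta$ has a double root. So there are two or three.

If there are two, Eq.~(\ref{RH}) gives $(d,k,m)=(3,2,2)$, $(4,3,2)$ or $(4,2,1)$. With the normalization $g(\infty)=0$ the numerator has degree $d-k$. Hence $g$ is one of
\be\label{two}
\frac{y-s}{y^2(y-t)}\,,\qquad \frac{y-s}{y^3(y-t)}\,,\qquad
\frac{y-s}{(y^2-t)^2}\,,\qquad \frac{y^2+sy+t}{y^4}\,,
\ee
with $s,t$ real.

If there are three, then $d=4$ and $(k,m)=(3,3)$ or $(2,2)$. Two of the critical points share a value, which must be real, and we move it to $0$. The numerator is then $(y^2+sy+t)^2$, and the denominator has the same $k$ leading coefficients. The orders of the poles are $(2,1,1)$ or $(3,1)$, since $(2,2)$ would make $g$ a square. Hence $g$ is one of
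\be\label{three}
\frac{(y^2+sy+t)^2}{y^2[(y+s)^2+2t]}\,,\qquad \frac{(y^2+sy+t)^2}{y^3(y+2s)}\,.
\ee
This completes the proof of Result 1.

\section{Explicit Kink Solutions with Exponential Tail for Five One-Parameter Families of Potentials}

When every zero of the potential is a vacuum, the polynomial $h$ can be determined as well.

\medskip
\noindent{\bf Result 2.} {\it Let $V\ge0$ be a polynomial with only real zeros, at least two of them distinct. Its kinks are explicit if and only if, after a real affine change of the field,
\be\label{tower}
V(\phi)=\lambda^2\Big[(1-\phi^2)\,T_n'(\phi)\prod_{z\in Z}\big(\epsilon T_n(\phi)-z\big)\Big]^2,\qquad n=1,2,3,\dots,
\ee
where $\epsilon=\pm1$ and $Z$ is one of the five sets}
\be\label{sets}
\emptyset\,,\quad \{\tfrac13\}\,,\quad \{\tfrac12\}\,,\quad \{-\tfrac13,\tfrac13\}\,,\quad \{\tfrac{4}{\sqrt3}-3,\ 2\sqrt3-3\}\,.
\ee

Suppose that a kink is explicit. Since $V$ is a square, Sec.~3 gives $V\propto[Q_j(h)/h']^2$, and the zeros of $V$ are all the solutions of $Q_j(h)=0$. These are real, so $Q_j$ has only real roots and $j\le5$. We rescale $y$ so that the extreme roots of $Q_j$ are $\pm1$. The other roots then form the sets in Eq.~(\ref{sets}).

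The polynomials $h\pm1$ have only real roots, and hence so does $h'$. The critical values of $h$ are roots of $Q_j$ and lie in $[-1,1]$. Any nonconstant real polynomial $P$ with only real roots satisfies $(P'/P)'<0$ away from them, so that $PP''<0$ at a critical point where $P\ne0$. Applied to $h+1$ and $h-1$, this shows that no critical value lies in $(-1,1)$ and that $h''\ne0$ at every critical point.

Thus $h^2-1$ has $n-1$ double roots and two simple real roots. Moving the latter to $\pm1$ we get
\be
n^2(1-h^2)=(1-\phi^2)\,h'^2\,.
\ee
Its derivative is Chebyshev's equation, so $h=\epsilon T_n$, and Eq.~(\ref{tower}) follows. Conversely, Eq.~(\ref{tower}) has the form (\ref{main}). This proves Result 2.

The kinks and antikinks of these models are
\be\label{cheb}
\phi(x)=\cos\left[\frac{\cos^{-1}(\epsilon Y(x))+2\pi m}{n}\right],\qquad m=0,\dots,n-1\,,
\ee
where $Y$ runs over those of the potential $n^4\lambda^2[(1-Y^2)\prod_{z\in Z}(Y-z)]^2$. The family $Z=\emptyset$ is the one found in \cite{B06}.

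The model (\ref{tower}) has $N=(|Z|+1)n+1$ vacua, and $\epsilon$ is immaterial for the two symmetric sets. So, up to affine changes and normalization, there are at most eight such models with $N$ vacua. There is exactly one if $N-1$ is coprime to $6$.

\subsection{Complete Lists for Previously Studied Families}

For three vacua, Result 2 says that the two gaps between them must be in the ratio $1:1$, $1:2$ or $1:3$, in either order. Four vacua must be an affine image of
\be
\{\pm1,\pm2\}\,,\qquad \{\pm1,\pm3\}\qquad\mbox{or}\qquad\{-\sqrt3,-1,\sqrt3,3\}\,.
\ee
The last set is not symmetric. Hence the ratios $b/a=2,3$ of \cite{Gani} are the only ones for which the symmetric $\phi^8$ model has explicit kinks.

The three exponential-tail families of \cite{KDS} are, up to a factor,
\begin{align}
V_1&=\phi^2(a^{2n}-\phi^{2n})^2(b^{2n}-\phi^{2n})^2\,, && b>a>0\,,\nonumber\\
V_2&=V_1\,(c^{2n}-\phi^{2n})^2\,, && c>b>a>0\,,\\
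V_3&=\phi^2(a^{2n}-\phi^{2n})^2(b^{2n}+\phi^{2n})^2\,, && a,b>0\,.\nonumber
\end{align}
In terms of $\phi^{2n}$ they become models with three or four vacua, and $\phi$ is explicit exactly when $\phi^{2n}$ is. Put $\alpha=(b/a)^{2n}$ and $\beta=(c/a)^{2n}$. For every $n$, the kinks are explicit if and only if
\begin{align}
V_1:&\quad \alpha=2,\ 3,\ 4,\ \tfrac32,\ \tfrac43\,,\nonumber\\
V_2:&\quad (\alpha,\beta)=(3,4),\ (2,3),\ (3+\sqrt3,\,3+2\sqrt3),\ (2+\tfrac{2}{\sqrt3},\,2+\sqrt3)\,,\label{lists}\\
V_3:&\quad \alpha=1,\ 2,\ \tfrac12,\ 3,\ \tfrac13\,.\nonumber
\end{align}
The first three values for $V_1$ and $V_3$ and the first pair for $V_2$ are those of \cite{KDS}. The other seven complete the lists.

\subsection{Kink Solutions of the Asymmetric $\phi^8$ Model}

The two irrational pairs in Eq.~(\ref{lists}), and the whole fifth family, come from
\be
U(y)=\tfrac12(y^2-3)^2(y+1)^2(y-3)^2\,.
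\ee
Along a kink, $u=g_5(y)$ satisfies $u'/u=24\,{\rm sgn}\,Q_5$. With the real cube root $\rho=(1-u)^{-1/3}$, the equation $g_5(y)=u$ becomes
\be
(y^2-3)^2-4(1-\rho^3)(2y+3)=0\,.
\ee
Put $S={\rm sgn}(1-\rho)\sqrt{1+\rho+\rho^2}$. The left side equals $(y^2+2S^2-3)^2-4S^2(y+1-\rho)^2$, and its two real roots are
\be\label{ypm}
y_\pm(u)=S\pm\sqrt{(1-\rho)(2+\rho+2S)}\,.
\ee
The three kinks and their masses $M_K=\int|Q_5|\,dy$ are
\be
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
\mbox{sector} & y_K(x) & M_K\\ \hline
-\sqrt3\to-1 & y_+(e^{24x})\ \ (x<0),\quad y_-(e^{24x})\ \ (x>0) & (46-24\sqrt3)/5\\
-1\to\sqrt3 & y_-(-e^{-24x}) & (46+24\sqrt3)/5\\
\sqrt3\to3 & y_+(-e^{24x}) & (24\sqrt3-18)/5
\end{array}
\ee
with $y_K(0)=-3/2$ in the first row. Up to a rescaling of $x$, the solutions for the two irrational pairs are $(\phi/a)^{2n}=(y_K+\sqrt3)/(\sqrt3-1)$ and $(\phi/a)^{2n}=(3-y_K)/(3-\sqrt3)$, respectively.

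\section{Explicit Kink Solutions with Exponential Tail in the Asymmetric $\phi^6$ Model}

Potentials that are not squares can be solvable in continuous families. As an example, consider a non-negative sextic with exactly two vacua, both of them double zeros. Such asymmetric wells were studied in \cite{Mus}. After rescaling, the potential is
\be\label{sextic}
V(\phi)=\tfrac12\phi^2(1-\phi)^2\left[(1-\phi)^2+2\gamma r\phi(1-\phi)+r^2\phi^2\right],\qquad |\gamma|<1\,.
\ee
Here $r=[V''(1)/V''(0)]^{1/2}$ is the ratio of the meson masses, and by reflection we may assume $r\ge1$. We now show that {\it the kink is explicit if and only if $r=1$, $2$ or $3$, whatever the value of $\gamma$.}

Suppose that it is explicit. Since $V$ is not a square, (i) shows that the poles of $f$ are exactly $0$ and $1$. By Eq.~(\ref{mass}) their orders satisfy $j_0/j_1=r$, and $j_0+j_1=\deg f=dn$. Equation~(\ref{deg}) reads $(2-\nu)kn=4$. If $d=1$, then $n\le4$. If $d>1$, then $k=2$, so $\nu=0$ by (a), and $n=1$. In both cases $j_0+j_1\le4$, and hence $r=1,2$ or $3$.

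Conversely, put
\be
t=\frac{r\phi}{1-\phi}\,,\qquad w=t+\gamma+\sqrt{1+2\gamma t+t^2}\,,\qquad\mbox{so that}\quad t=\frac{(w-\gamma)^2-1}{2w}\,.
\ee
Equation~(\ref{sd}) becomes $dx=(1/t+1/r)\,dw/w$, which integrates to
\be
e^{rx}=w\left(\frac{w-\gamma-1}{w-\gamma+1}\right)^{r},\qquad w>1+\gamma\,.
\ee
For $r=1,2,3$ this equation has degree $r+1\le4$ in $w$, and $\phi$ is rational in $w$. The case $r=1$ is the Christ--Lee model \cite{CL}. Taking Eq.~(\ref{sextic}) as $U$ and $h=\phi^{2n}$ gives continuous families of solvable even potentials of degree $8n+2$.

\section{Absence of Explicit Kink Solutions with Power Law Tail}

We now answer the question of \cite{KDS} for polynomial potentials. The answer holds even if roots of algebraic equations of any degree are allowed in the formula.

\medskip
\noindent{\bf Result 3.} {\it If a kink of a real polynomial potential is Liouvillian and has a power-law tail, then both of its tails are power laws and $V(\phi)\to-\infty$ as $\phi\to\pm\infty$. In particular, no polynomial potential that is bounded below has an explicit kink with a power-law tail.}
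\medskip

A power-law tail requires a zero of $V$ of order at least three. By (i) of Sec.~2.2 we then have $E=x^2$, and $V$ has no double zero. So the other tail is also a power law. By Eq.~(\ref{neg}), $f(\infty)<0$, and hence $V=2f/f'^2$ is negative for all large real $|\phi|$. Since $V$ is a nonconstant polynomial, Result 3 follows.

Neither hypothesis in the last statement can be dropped. The non-polynomial potential $\frac12\cos^4\phi$ has the kink $\tan^{-1}x$ \cite{BMM}. The polynomial $\frac12(1-\phi^2)(\frac12-\phi^2)^4$, which is unbounded below, has an explicit kink between two quartic local minima \cite{B11}.

Section~3 also describes all the unbounded examples. Here $\Delta$ is linear, so $U$ is a positive multiple of $-Q_j^2/g_j$ with $j=1,2,5,6$. The seeds are therefore
\be\label{pl}
(1+y)^3(1-y)\,,\quad -y^5(y+2)\,,\quad (1+y)^5(3-y)^3\,,\quad -y^6(y^2+2y+3)\,.
\ee
A kink depends only on the potential between its two vacua, so this list also covers potentials that are absolute values of polynomials. The families $\phi^{2n+2}|a^{2n}-\phi^{2n}|^3$ and $\phi^{6n+2}|a^{2n}-\phi^{2n}|^3$ of \cite{KDS} come from the first and third seeds. The potential $|a^2-\phi^2|^5$, quoted there from \cite{KS19}, comes from the second.

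\section{Summary and Possible Open Problems}

We have shown that a polynomial field theory has explicit kinks exactly when it is a deformation of one of the seeds of Sec.~3.3 by a Ritt polynomial. For non-negative potentials with only real zeros this leaves five Chebyshev families. In the three exponential-tail families of \cite{KDS} there are exactly fourteen solvable parameter values, and a sextic with two massive vacua is solvable exactly when the ratio of the masses is $1$, $2$ or $3$. Explicit kinks with a power-law tail do not occur for polynomial potentials that are bounded below.

Our definition of an explicit function leaves out higher transcendental functions. For example, the equation $\phi'=\phi^2(1-\phi)$ has the well known solution $1/[1+W(e^{-x})]$, where $W$ is the Lambert function, and this kink has a power-law tail. It would be interesting to find all polynomial models that can be solved with $W$. Another problem is to extend the classification to trigonometric polynomials, where the field can escape to infinity in two ways and the argument of Appendix~A no longer applies. Finally, the vibrational modes and the collisions of the kinks of Secs.~4 and 5 remain to be studied.

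\section*{Appendix A: Proof That the Degree of $g$ Is at Most Four}

Let $g$ be as in Sec.~3.2, with $d>1$. Its monodromy group $G$ is solvable, and it is primitive by (c). We use Galois' theorem on such groups (see e.g.\ \cite{DM}). It states that $d=p^m$ with $p$ prime, and that the fiber can be identified with $\mathbb F_p^m$ so that $G$ consists of affine maps. The translations form the unique minimal normal subgroup of $G$, and the linear parts form an irreducible group $G_0$. It follows that any permutation which normalizes $G$ also normalizes the translations, and is therefore affine.

Choose a real base point close to $w_\infty$, inside $(-1,1)$ if $\nu=1$. Let $\sigma\in G$ be the monodromy around $w_\infty$. Since $g$ is real, complex conjugation induces a permutation $\tau$ of the fiber. It normalizes $G$, so it is affine. It also reverses the loop, so that
\be\label{inv}
\tau\sigma\tau^{-1}=\sigma^{-1}\,.
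\ee

Put $e=1+\nu$. The point $y=\infty$ gives a cycle of $\sigma$ of length $k$, with $e<k<d$ by (a) and (b). The other points over $w_\infty$ are admissible, so the lengths of the other cycles divide $e$. The complement $X$ of the long cycle is thus the fixed set of $\sigma^e$, and is a nonempty proper affine subspace. Place the origin in $X$, and write $s=|X|$ and $q=d/s$. Then
\be
k=s(q-1)\,.
\ee

Both $\sigma$ and $\tau$ preserve $X$, so they induce linear maps on $\mathbb F_p^m/X$. The map induced by $\sigma$ is transitive on the $q-1$ nonzero vectors. It is therefore multiplication by a generator $\zeta$ of $\mathbb F_q^*$, and its eigenvalues are $\zeta^{p^i}$ with $1\le p^i\le q/p$. By Eq.~(\ref{inv}), $\zeta^{-1}$ is one of them. Hence $q-1$ divides some $p^i+1$, so $q-1\le q/p+1$ and
\be
q\le4\,.
\ee
If $s=1$, then $d=q\le4$ and we are done. Let $s>1$, and let $L$ be the linear part of $\sigma$. Note that $L^e=1$ on $X$.

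Suppose first that $X$ has an $L$-invariant complement. Then the order of $\sigma$, and hence $k$, divides ${\rm lcm}(e,q-1)$. This forces $s=e=2$. So $p=2$, $\sigma^6=1$, and $d=4$ or $8$.

Suppose next that there is no invariant complement. Then $L$ has a common eigenvalue on $X$ and on the quotient, so $q-1$ divides $e$. The linear map $\sigma^e$ is the identity both on $X$ and on the quotient, and hence $\sigma^{ep}=1$. Thus $s(q-1)$ divides $ep$. For $q=2$ this gives $d=4$, or $d=8$ with $e=2$ and $\sigma^4=1$. For $q=3$ it gives $e=2$, $s=3$ and $d=9$.

It remains to exclude $d=8$ and $d=9$, both with $\nu=1$. Here $E=\cosh\mu x$, $w_\infty=\pm1$, and $g$ is branched only over $\pm1$ and $\infty$. Let $\eta$ be the monodromy around $-w_\infty$, reached along the real axis. Then $\sigma$ and $\eta$ generate $G$. Admissibility gives $\eta^2=1$, and reality gives $\tau\eta\tau^{-1}=\eta^{-1}=\eta$. If $M$ is the linear part of $\eta$, then $L$ and $M$ generate $G_0$.

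\subsubsection*{Case I: $d=8$}

The maximal subgroups of the simple group $GL_3(\mathbb F_2)$ are the stabilizers of subspaces and the groups of order $21$. So the solvable irreducible group $G_0$ has order $7$ or $21$. Hence $M=1$ and $L$ generates $G_0$. This is impossible because $L^{12}=1$.

\subsubsection*{Case II: $d=9$}

Here $L$ has the double eigenvalue $-1$ and is not diagonalizable, so in a suitable basis
\be
L=-\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\ee
The linear part of $\tau$ conjugates $LM$ into $L^{-1}M$. Their traces are $-{\rm tr}\,M-M_{21}$ and $-{\rm tr}\,M+M_{21}$, so $M_{21}=0$ in $\mathbb F_3$. Then $L$ and $M$ are both upper triangular, which contradicts the irreducibility of $G_0$.

Hence $d\le4$ in all cases.

\section*{Appendix B: Closed Forms for the Other Square Seeds}

We give the kinks of $U=Q_j^2/2$ for the remaining rows of Eq.~(\ref{table}). In each case $g_j(y_K)=\pm e^{\pm\mu_jx}$, where the two signs are those of $g_j$ and of $Q_j$ in the sector. Row 1 is the $\phi^4$ kink $\tanh x$, and row 4 is solved in \cite{Gani}. Rows 2 and 3 are the cubic and quartic cases of \cite{KDS}. Row 2 is inverted by means of the identity
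\be
T_3\!\left(\frac1y-\frac12\right)=2g_2(y)-1\,.
\ee

Rows 3 and 6 both reduce to
\be\label{quartic}
(z+1)^3(3-z)=27v\,,
\ee
with $z=2-3/y$, $v=g_3$ for row 3, and $z=3/y-1$, $v=1-g_6$ for row 6. For $v<1$ define $S>0$, using real cube roots, by
\be
S^2=1+\tfrac32\,v^{1/3}\left[(1+\sqrt{1-v})^{1/3}+(1-\sqrt{1-v})^{1/3}\right].
\ee
The right side is Cardano's real root of $4(S^2-1)^3=27vS^2$, and it is positive. Equation~(\ref{quartic}) then becomes $(z^2+2S^2-3)^2=(2Sz+2/S)^2$, whose real roots are
\be
z_\pm(v)=S\pm\sqrt{3-S^2+2/S}\,.
\ee
The kinks of row 3, from $-3$ to $0$ and from $0$ to $1$, are
\be
y_K=\frac{3}{2-z_+(-e^{12x})}\qquad\mbox{and}\qquad y_K=\frac{3}{2-z_-(-e^{-12x})}\,.
\ee
The kink of row 6, from $0$ to $1$, is
\be
y_K=\frac{3}{1+z_+(1-e^{-12x})}\,.
\ee
Together with Eqs.~(\ref{cheb}) and (\ref{ypm}), these formulas give all the kinks in Result 2 and in Eq.~(\ref{lists}).

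\end{document}
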